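\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ind}{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{Birational cancellation for flag varieties of inner type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
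Let $K$ be an infinite field. Let $X$ and $Y$ be products of varieties of flags of ideals in central simple $K$-algebras. Suppose that they are stably birational and that $\dim X\geq \dim Y$. We prove that $X$ is birational to the product of an affine space and a variety obtained from $Y$ by replacing each algebra with one of the same degree that generates the same subgroup of $\Br(K)$ (Theorem \ref{main}). Two consequences are the following.\\
\noindent i) Koll\'ar's conjecture on products of Severi--Brauer varieties holds over $K$ if and only if Amitsur's conjecture does. In particular, it holds over all global and local fields.\\
\noindent ii) Over any $K$, if the algebras defining $Y$ have period dividing $12$, then $X$ is birational to the product of $Y$ and an affine space.
\end{abstract}

{\bf Keywords.} Birational geometry, flag varieties, Severi--Brauer varieties, Amitsur's conjecture, index reduction.

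\section*{Introduction}

Let $K$ be a field, and let $A$ and $B$ be central simple $K$-algebras of the same degree that generate the same subgroup of $\Br(K)$. Amitsur \cite{Ami} conjectured that their Severi--Brauer varieties $SB(A)$ and $SB(B)$ are birational. Krashen \cite{Kra} extended the conjecture to the generalized Severi--Brauer varieties $SB(r,A)$ and $SB(r,B)$. Amitsur's conjecture is known for solvable crossed products (Roquette \cite{Roq}), when $[B]=2[A]$ in odd degree (Tregub \cite{Tre}), and when the degree is not a prime power (Koll\'ar \cite{Kol25}).

Each of $SB(A)$ and $SB(B)$ becomes rational over the function field of the other, so they are \emph{stably} birational. The same reasoning applies to all \emph{flag varieties of inner type $A$}, by which we mean finite products of varieties of flags of right ideals in central simple algebras. These are the projective homogeneous varieties under the groups $\prod_i\PGL_1(A_i)$. One obtains the following statements.\\

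i) Two products of Severi--Brauer varieties whose factors generate the same subgroup of $\Br(K)$ are stably birational.

ii) Two flag varieties $X$ and $Y$ of inner type $A$ are stably birational as soon as each has a point over the function field of the other.\\

\noindent The proof passes through $X\times Y$, whose dimension is too large. The cancellation problem asks whether the extra variables can be removed.\\

i$'$) If the two products in i) have the same dimension, they are birational.

ii$'$) In ii), if $\dim X\geq\dim Y$, then $X$ is birational to $Y\times\A^{\dim X-\dim Y}$.\\

Statement i$'$) is a conjecture of Koll\'ar \cite[Conjecture 4]{Kol25}. He had proved it for conics over number fields and some other fields \cite{Kol05}. Hogadi \cite{Hog} proved it for conics and for Severi--Brauer surfaces, and observed that his argument extends to prime index if Amitsur's conjecture is granted in that case. Florence \cite[Propositions 4.1 and 4.5]{Flo} established two cases of ii$'$). In the first, $X=SB(r,A)$ and $Y=SB(\gcd(r,\deg A),A)$. In the second, $X=SB(A\otimes B)$ and $Y=SB(A)\times SB(B)$, with $A$ and $B$ of coprime degrees.

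Our main result, Theorem \ref{main}, proves ii$'$) for all $X$ and $Y$, provided that each algebra in $Y$ may be replaced with another generator of the same cyclic group. No assumption is made on the periods, the indices, or the relations between the Brauer classes. Thus, over each field, i$'$) is equivalent to Amitsur's conjecture and ii$'$) is equivalent to Krashen's. We do not prove these two conjectures: they remain open for general division algebras of prime power degree. Their known cases, and a few further ones proved here, give i$'$) over global and local fields, and ii$'$) over any field for algebras of period dividing $12$.

The proof goes from $X$ to $Y$ one factor at a time, without ever exceeding the larger of the two dimensions. This is made possible by a symmetric exchange property (Lemma \ref{exchange}), modelled on the one for bases of a vector space. We deduce it from the index reduction formula of \cite{Bla} and \cite{MPW}, which De Clercq \cite{DC} had already used to study rational maps between such products.

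Section 1 fixes notation. Section 2 reduces every flag variety to a product of Grassmannians attached to primary division algebras. Section 3 contains the exchange lemma and the main theorem, and Section 4 the applications.

\section{Notation, reminders}

The field $K$ is infinite; over a finite field all our varieties are rational. Varieties are geometrically integral. We write $X\sim Y$ if $X$ and $Y$ are birational, and $X\succeq Y$ if $X\sim Y\times\A^m$ for some $m\geq0$. For $N\geq\dim X$ we put
$$X[N]=X\times\A^{N-\dim X}.$$

Let $F$ be a field, $F_s$ a separable closure, and $c$ a continuous $2$-cocycle of $\mathrm{Gal}(F_s/F)$ with values in $F_s^\times$. A \emph{$c$-space} over $F$ is a finite-dimensional $F_s$-vector space $V$ with a continuous family of semilinear bijections $g_\sigma$ such that $g_\sigma g_\tau=c(\sigma,\tau)g_{\sigma\tau}$. The following facts are restatements of Galois descent and of Wedderburn's theorem.

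Tensor products multiply cocycles, and duality inverts them. A $1$-space is the same thing as an $F$-vector space. Rescaling the $g_\sigma$ replaces $c$ with a cohomologous cocycle. If $V\neq0$, then $\End(V)$ descends to a central simple $F$-algebra $A$ of class $[c]$, and the Grassmannian of $r$-dimensional subspaces descends to an $F$-variety $\G(r,V)=SB(r,A)$. Flag varieties descend in the same way. The points of $\G(r,V)$ over an extension of $F$ are the $r$-dimensional $c$-subspaces over that extension. The category of $c$-spaces is semisimple and has a single simple object, of dimension $\ind[c]$. In particular, $\G(r,V)$ has a rational point if and only if $\ind[c]$ divides $r$.

Let $p$ be a prime, $\alpha\in\Br(K)$ a $p$-primary class, $D$ the division algebra of class $\alpha$, and $d$ a divisor of $\ind\alpha$. We put
$$X(\alpha,d)=SB(d,D)$$
and call such a variety \emph{elementary}. An \emph{elementary product} is a finite product of elementary varieties, for possibly different primes.

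We shall use the index reduction formula (\cite{Bla}, \cite[(5.11)]{MPW}). If $A$ is a central simple $F$-algebra, $d$ divides $\deg A$, and $\gamma\in\Br(F)$, then
\begin{equation}\label{ir}
\ind\gamma_{F(SB(d,A))}=\gcd_{j\in\Z}\ \Big(\frac{d}{\gcd(j,d)}\,\ind(\gamma-j[A])\Big).
\end{equation}

\section{Some tools}

The constructions of this section rest on one incidence variety. It is a twisted relative of the varieties $G(r,s,U)$ of \cite{Flo}.

\begin{lem}\label{inc}
Let $V$, $E$, $V'$ be nonzero spaces over $K$, with cocycles $c$, $c'$, $cc'$. Put $n=\dim V$ and $\varepsilon=\dim E$. Let $r,s\geq1$ satisfy
$$r\varepsilon+s=\dim V',\qquad s\varepsilon+r\leq n.$$
Let $Z$ be the Grassmannian of $s$-dimensional quotients of $V'$. Then $\G(r,V)$ is birational to a variety over $Z$ with generic fibre $\G(r,M)$, where $M$ is a $c$-space of dimension $n-s\varepsilon$ over $K(Z)$.
\end{lem}

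\begin{dem}
The space $\Hom(V\otimes E,V')$ has trivial cocycle, so it defines an affine space $H$ over $K$. Let $I\subset H\times\G(r,V)\times Z$ consist of the triples $(\Phi,S,Q)$ such that $\Phi(S\otimes E)$ maps to zero in $Q$. It is a vector bundle over $\G(r,V)\times Z$, hence geometrically integral.

Let $I_1\subset I$ be the open set where $\Phi$ is injective on $S\otimes E$. Let $I_2\subset I$ be the open set where the map $V\to\Hom(E,Q)$ induced by $\Phi$ is surjective. Both are nonempty, as one checks over $K_s$ with $S$ and $Q$ fixed. For $I_1$, send $S\otimes E$ isomorphically onto $\ker(V'\to Q)$. For $I_2$, lift a surjection $V/S\to\Hom(E,Q)$, which exists because $s\varepsilon\leq n-r$.

On $I_1$ we have $Q=V'/\Phi(S\otimes E)$, so $I_1$ is identified with an open subset of $H\times\G(r,V)$. On the other hand, $I_2$ is the bundle of $r$-planes in $\ker(V\to\Hom(E,Q))$ over an open subset of $H\times Z$. The image of $I_1\cap I_2$ in $H$ is open and nonempty, so it contains a $K$-point. The fibre of $I_1\cap I_2$ at this point is a dense open subset both of $\G(r,V)$ and of a Grassmann bundle of the required kind.
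\end{dem}

\begin{lem}\label{easy}
Let $V$ be a $c$-space of dimension $n$, and let $0\leq r\leq n$.\\
\noindent i) If $\ind[c]$ divides $r$, then $\G(r,V)$ is rational.\\
\noindent ii) If $V=V_0\oplus V_1$ and $r\leq\dim V_0$, then $\G(r,V)\succeq\G(r,V_0)$.\\
\noindent iii) \emph{(Krashen \cite{Kra})} If $r$ divides $n$, then $\G(r,V)\sim\G(r,V^*)$.
\end{lem}

\begin{dem}
For ii), project to $V_0$. Over the generic point $S_0$ of $\G(r,V_0)$, the fibre is the $1$-space $\Hom(S_0,V_1)$, an affine space. Assertion i) is the case $\dim V_0=r$. For iii) we may assume $r<n$. Apply Lemma \ref{inc} with $E=K^{n/r-1}$, $V'=V$ and $s=r$. Then $Z=\G(r,V^*)$, and $\G(r,M)$ is a point.
\end{dem}

The next statement is a form of \cite[Proposition 4.1]{Flo} that also allows the degree of the algebra to change.

\begin{prop}\label{red}
Let $V$ and $V_0$ be nonzero $c$-spaces of dimensions $n$ and $e$, with $e\mid n$. Let $0\leq r\leq n$ and $d=\gcd(r,e)$. Then $\G(r,V)\succeq\G(d,V_0)$.
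\end{prop}

\begin{dem}
If $d=e$, use Lemma \ref{easy} i). Otherwise choose $a$ with $0<a<e/d$ and $ar\equiv-d \pmod e$.

Suppose first that $ad+r\leq n$. Apply Lemma \ref{inc} with $E=K^a$, $V'=V_0^{\oplus b}$ and $s=d$, where $b=(ar+d)/e$. By Lemma \ref{easy} ii) and iii),
$$Z=\G(d,(V_0^*)^{\oplus b})\succeq\G(d,V_0^*)\sim\G(d,V_0).$$
Over $K(Z)$ the index of $[c]$ divides $d$, hence $r$. So the generic fibre $\G(r,M)$ is rational, and we are done.

Suppose now that $ad+r>n$. Put $a'=e/d-a$ and $r'=n-r$. Then $a'r'\equiv-d\pmod e$ and $a'd+r'<e\leq n$. The first case gives $\G(r,V)=\G(r',V^*)\succeq\G(d,V_0^*)\sim\G(d,V_0)$.
\end{dem}

\begin{lem}\label{flag}
Let $X$ be the variety of flags of dimensions $r_1<\dots<r_k$ in a $c$-space $V$. Let $V_0$ be the simple $c$-space and let $d=\gcd(r_1,\dots,r_k,\dim V_0)$. Then $X\succeq\G(d,V_0)$.
\end{lem}

\begin{dem}
We may assume $r_k<\dim V$. We use induction on $k$, the case $k=1$ being Proposition \ref{red}. Let $X'$ be obtained by forgetting the last subspace, and let $d'=\gcd(r_1,\dots,r_{k-1},\dim V_0)$. By induction, $F=K(X')$ is purely transcendental over a copy of $F_0=K(\G(d',V_0))$. Let $S'$ be the tautological $c$-space over $F_0$, of dimension $d'$.

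The generic fibre of $X\to X'$ is the Grassmannian of $(r_k-r_{k-1})$-planes in a $c$-space of dimension $\dim V-r_{k-1}$, a multiple of $d'$. By Proposition \ref{red}, this fibre is $\succeq\G(d,S')_F$. Hence $X\succeq X''$, where $X''$ is the variety of pairs $S\subset S'\subset V_0$ of dimensions $d$ and $d'$. The generic fibre of $X''\to\G(d,V_0)$ is $\G(d'-d,V_0/S)$, which is rational by Lemma \ref{easy} i).
\end{dem}

We also need to separate the primes. For $d_1=d_2=1$ the following lemma is \cite[Proposition 4.5]{Flo}; see also \cite[Theorem 2]{Kol25} and the related reductions in \cite{Kra}.

\begin{lem}\label{prim}
For $i=1,2$, let $V_i$ be a $c_i$-space of dimension $n_i\geq1$, and let $d_i\mid n_i$. If $\gcd(n_1,n_2)=1$, then
$$\G(d_1d_2,V_1\otimes V_2)\succeq\G(d_1,V_1)\times\G(d_2,V_2).$$
\end{lem}

\begin{dem}
Put $d=d_1d_2$. We first prove the following claim.

\smallskip
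\emph{There are a purely transcendental extension $F$ of $K(\G(d_1,V_1))$ and a $c_1$-space $Q$ of dimension $d_1$ over $F$, such that $K(\G(d,V_1\otimes V_2))$ is purely transcendental over $F(\G(d,Q\otimes V_2))$.}
\smallskip

If $d_1=n_1$, take $F=K$ and $Q=V_1$. Otherwise choose $a$ with $0<a<n_1/d_1$ and $ad_2n_2\equiv-1\pmod{n_1/d_1}$, and put $b=(adn_2+d_1)/n_1$. Apply Lemma \ref{inc} with
$$V=V_1\otimes V_2,\quad E=(V_2^*)^{\oplus a},\quad V'=V_1^{\oplus b},\quad r=d,\quad s=d_1.$$
This is allowed because $d_1an_2+d\leq(a+1)d_1n_2\leq n_1n_2$. Let $F=K(Z)$ and let $Q$ be the tautological quotient. Proposition \ref{red} gives $Z=\G(bn_1-d_1,V')\succeq\G(d_1,V_1)$. The dimension of $M$ is $(n_1-ad_1)n_2$, a multiple of $\dim(Q\otimes V_2)$. So the same proposition gives $\G(d,M)\succeq\G(d,Q\otimes V_2)$ over $F$. This proves the claim.

Now apply the claim over $F$, with $(V_2,d_2)$ as first pair and $(Q,d_1)$ as second pair. The Grassmannian that remains is that of $d$-planes in a space of dimension $d$, a point. Thus $F(\G(d,Q\otimes V_2))$ is purely transcendental over $F(\G(d_2,V_2))$.
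\end{dem}

\begin{defi}
Let $X$ be the variety of flags of reduced dimensions $r_1,\dots,r_k$ in an algebra of class $\alpha$, and let $d=\gcd(r_1,\dots,r_k,\ind\alpha)$. The \emph{core} of $X$ is
$$X_0=\prod_{p\,\mid\,\ind\alpha}X(\alpha_p,d_p),$$
where $\alpha_p$ and $d_p$ are the $p$-primary parts of $\alpha$ and $d$. The core of a product is the product of the cores.

A \emph{variant} of a flag variety of inner type $A$ is obtained by replacing the algebra of each factor with an algebra of the same degree that generates the same subgroup of $\Br(K)$, and keeping the type of the flags.
\end{defi}

The variants of $X(\alpha,d)$ are the $X(u\alpha,d)$ with $u$ prime to $p$.

\begin{prop}\label{core}
Let $X$ and $Y$ be flag varieties of inner type $A$.\\
\noindent i) We have $X\succeq X_0$.\\
\noindent ii) Every variant of $X_0$ is the core of a variant of $X$.\\
\noindent iii) The varieties $X$ and $Y$ are stably birational if and only if each has a point over the function field of the other. In particular, $X$ is stably birational to its variants.
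\end{prop}

\begin{dem}
Assertion i) follows from Lemmas \ref{flag} and \ref{prim}, and ii) from the Chinese remainder theorem. By Lemma \ref{flag}, a flag variety with a rational point is rational. So if the points in iii) exist, then $X\times Y\succeq X$ and $X\times Y\succeq Y$. The converse holds because a projective variety with a point over $F(t)$ has a point over $F$. Finally, two generators of a cyclic subgroup of $\Br(K)$ have the same index over every extension of $K$.
\end{dem}

\section{The main theorem}

The following lemma is the heart of the proof. It exchanges a factor of $X$ and a factor of $Y$ in both directions at once.

\begin{lem}[Symmetric exchange]\label{exchange}
Let $X$ and $Y$ be stably birational elementary products. Write $X=Z\times X(\alpha,d)$, with $\alpha$ $p$-primary, and suppose that $X(\alpha,d)$ has no $K(Z)$-point. Then $Y$ has a factor $X(\beta,d)$, with the same $p$ and the same $d$, such that, writing $Y=W\times X(\beta,d)$,
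$$\beta=j\alpha\ \text{ over }K(Z),\qquad\alpha=k\beta\ \text{ over }K(W)$$
for some integers $j$ and $k$ prime to $p$.
\end{lem}

\begin{dem}
Let $v$ be the $p$-adic valuation, with $v(0)=\infty$, and write $x_+=\max(x,0)$. For a $p$-primary class $\gamma\in\Br(K)$ and an extension $F/K$, put $\nu_F(\gamma)=v(\ind\gamma_F)$. Then
\begin{equation}\label{sub}
\nu_F(\gamma+\gamma')\leq\nu_F(\gamma)+\nu_F(\gamma'),\qquad\nu_F(m\gamma)\leq(\nu_F(\gamma)-v(m))_+.
\end{equation}
The first inequality comes from tensor products. For the second, multiplication by an integer prime to $p$ preserves the index. Moreover, if $V$ has class $\gamma$ and dimension $p^t>1$, then $\Lambda^pV$ has class $p\gamma$ and its dimension has valuation $t-1$.

Let $X(\beta_l,p^{b_l})$, $l\in J$, be the $p$-primary factors of $Y$. Put $d=p^a$ and $F=K(Z)$. By hypothesis, $\nu_F(\alpha)>a$.

Each factor of $Y$ has a point over $K(X)=F(X(\alpha,d))$. By \eqref{ir} over $F$, there are integers $j_l$ with
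\begin{equation}\label{one}
\nu_F(\beta_l-j_l\alpha)+(a-v(j_l))_+\leq b_l\qquad(l\in J).
\end{equation}
Likewise, $X(\alpha,d)$ has a point over $K(Y)$. Apply \eqref{ir} to the factors of $Y$ one after another and take $p$-adic valuations. The factors attached to other primes do not contribute. We obtain integers $k_l$ with
\begin{equation}\label{two}
\nu_K\Big(\alpha-\sum_{l\in J}k_l\beta_l\Big)+\sum_{l\in J}(b_l-v(k_l))_+\leq a.
\end{equation}
Now consider the identity
$$\Big(1-\sum_lk_lj_l\Big)\alpha=\Big(\alpha-\sum_lk_l\beta_l\Big)+\sum_lk_l(\beta_l-j_l\alpha).$$
By \eqref{one} we have $\nu_F(\beta_l-j_l\alpha)\leq b_l$. By \eqref{sub} and $\nu_F\leq\nu_K$, the value of $\nu_F$ on the right-hand side is therefore at most the left-hand side of \eqref{two}, hence at most $a$. Since $\nu_F(\alpha)>a$, the integer $1-\sum k_lj_l$ is divisible by $p$. So there is an $l\in J$ for which $j_l$ and $k_l$ are both prime to $p$.

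For this $l$, adding \eqref{one} and \eqref{two} gives
$$\nu_F(\beta_l-j_l\alpha)+\nu_K\Big(\alpha-\sum_{m\in J}k_m\beta_m\Big)+\sum_{m\neq l}(b_m-v(k_m))_+\leq0.$$
All these terms vanish, and then \eqref{one} and \eqref{two} give $a=b_l$. Thus $\beta_l=j_l\alpha$ over $K(Z)$, and $\alpha=\sum_mk_m\beta_m$ over $K$, with $p^{b_m}\mid k_m$ for $m\neq l$.

Let $W$ be the product of the factors of $Y$ other than the $l$-th. For $m\neq l$, the index of $\beta_m$ over $K(W)$ divides $p^{b_m}$, so $k_m\beta_m$ vanishes there. Hence $\alpha=k_l\beta_l$ over $K(W)$.
\end{dem}

\begin{defi}
Let $X$ and $Y$ be elementary products of dimension at most $N$. We write $X\equiv_NY$ if the varieties $X'[N]$, for $X'$ a variant of $X$, and the varieties $Y'[N]$, for $Y'$ a variant of $Y$, give the same set of birational classes.
\end{defi}

This is an equivalence relation. By Proposition \ref{core} iii), it implies that $X$ and $Y$ are stably birational.

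\begin{lem}\label{moves}
Let $Z$ be an elementary product, and assume that the products below have dimension at most $N$.\\
\noindent i) If $X(\alpha,d)$ has a $K(Z)$-point, then $Z\times X(\alpha,d)\equiv_NZ$.\\
\noindent ii) If $\alpha$ and $\beta$ are $p$-primary, and $\beta=j\alpha$ over $K(Z)$ with $j$ prime to $p$, then $Z\times X(\alpha,d)\equiv_NZ\times X(\beta,d)$.
\end{lem}

\begin{dem}
Let $Z'$ be a variant of $Z$. Since $Z'$ is stably birational to $Z$, every class of $\Br(K)$ has the same index over $K(Z')$ as over $K(Z)$. So the hypotheses hold over $K(Z')$ as well.

In case i), every variant of $X(\alpha,d)$ is rational over $K(Z')$, which proves the assertion.

In case ii), let $u$ be prime to $p$. Over $K(Z')$ the classes $uj\alpha$ and $u\beta$ are equal. Hence $X(uj\alpha,d)$ and $X(u\beta,d)$ become Grassmannians of $d$-planes in two spaces with the same cocycle, possibly of different dimensions. Let $V_0$ be the simple space for this cocycle over $K(Z')$. By Proposition \ref{red}, both Grassmannians are $\succeq\G(\gcd(d,\dim V_0),V_0)$. Therefore
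$$\big(Z'\times X(uj\alpha,d)\big)[N]\sim\big(Z'\times X(u\beta,d)\big)[N].$$
As $Z'$ and $u$ vary, all variants of both products occur.
\end{dem}

\begin{prop}\label{chain}
Let $X$ and $Y$ be stably birational elementary products of dimension at most $N$. Then $X\equiv_NY$.
\end{prop}

\begin{dem}
Group the factors as $X=C\times X^\circ$ and $Y=C\times Y^\circ$, where $C$ is a common subproduct, possibly empty. We use induction on the total number of factors of $X^\circ$ and $Y^\circ$. If it is zero, there is nothing to prove. Otherwise we may assume, by symmetry, that $X^\circ$ has a factor $E=X(\alpha,d)$. Write $X=Z\times E$.

If $E$ has a $K(Z)$-point, then $X\equiv_NZ$ by Lemma \ref{moves} i), and the induction hypothesis applies to $Z$ and $Y$.

If not, Lemma \ref{exchange} gives a decomposition $Y=W\times E'$ with $E'=X(\beta,d)$. The classes $\alpha$ and $\beta$ have the same index over $K(Z)$, so $E'$ has no $K(Z)$-point. Every factor of $C$ is a factor of $Z$ and has such a point. Hence $E'$ is a factor of $Y^\circ$. There are two cases.

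\noindent a) If $\dim E'\leq\dim E$, then $\dim(Z\times E')\leq N$, and $X\equiv_NZ\times E'$ by Lemma \ref{moves} ii). The induction hypothesis applies to $Z\times E'$ and $Y$, with common subproduct $C\times E'$.

\noindent b) If $\dim E<\dim E'$, then $\dim(W\times E)\leq N$, and $Y\equiv_NW\times E$ by the same lemma. The induction hypothesis applies to $X$ and $W\times E$, with common subproduct $C\times E$.
\end{dem}

\begin{thm}\label{main}
Let $X$ and $Y$ be stably birational flag varieties of inner type $A$ over $K$, with $\dim X\geq\dim Y$. Then there is a variant $Y'$ of $Y$ such that $X$ is birational to $Y'\times\A^{\dim X-\dim Y}$.
\end{thm}

\begin{dem}
Put $N=\dim X$. By Proposition \ref{core} i), the cores $X_0$ and $Y_0$ are stably birational and have dimension at most $N$. Proposition \ref{chain} gives a variant $Y_0'$ of $Y_0$ with $X_0[N]\sim Y_0'[N]$. By Proposition \ref{core} ii), $Y'_0$ is the core of a variant $Y'$ of $Y$. Then
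$$X\sim X_0[N]\sim Y_0'[N]\sim Y'[N].$$
\end{dem}

\begin{coro}\label{cancel}
Keep the hypotheses of Theorem \ref{main}, and put $m=\dim X-\dim Y_0$. Suppose that each elementary factor of $Y_0$ either is birational to all its variants or has dimension at most $m$. Then $X$ is birational to $Y\times\A^{\dim X-\dim Y}$.
\end{coro}

\begin{dem}
Let $E$ be a factor of $Y_0$ and $E'$ a variant of $E$. We have $E\times\A^m\sim E'\times\A^m$. In the first case this is clear. In the second it follows from $E\times\A^{\dim E}\sim E\times E'\sim E'\times\A^{\dim E}$. Starting from $X\sim Y'_0\times\A^m$, replace the factors of $Y_0'$ with those of $Y_0$ one at a time.
\end{dem}

\section{Some applications of Theorem \ref{main}}

\begin{prop}\label{equiv}
Fix the field $K$.\\
\noindent i) Koll\'ar's conjecture \emph{i$'$)} holds over $K$ if and only if Amitsur's conjecture holds for central division $K$-algebras of prime power degree.\\
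\noindent ii) Statement \emph{ii$'$)} holds over $K$ if and only if Krashen's conjecture holds for the elementary $K$-varieties.
\end{prop}

\begin{dem}
In each case the second statement is a special case of the first. The converses follow from Corollary \ref{cancel}. For i), note that the core of a product of Severi--Brauer varieties has only factors of the form $X(\alpha,1)$.
\end{dem}

To obtain unconditional results we need elementary varieties that are birational to their variants. We first recall, with short proofs, the two classical cases that we use.

\begin{lem}\label{classical}
Let $F$ be an infinite field and let $\gamma\in\Br(F)$ have index dividing $n$. Write $P_\gamma$ for the Severi--Brauer variety of class $\gamma$ and dimension $n-1$.\\
\noindent i) \emph{(Tregub \cite{Tre})} If $n$ is odd, then $P_\gamma\sim P_{2\gamma}$.\\
\noindent ii) \emph{(Amitsur \cite{Ami}, Roquette \cite{Roq})} If $\gamma$ is split by a cyclic extension $L/F$ of degree $n$, then $P_\gamma\sim P_{u\gamma}$ for every $u$ prime to $n$.
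\end{lem}

\begin{dem}
i) Let $V$ and $W$ be spaces of dimension $n$ with cocycles $c$ and $c^2$, where $[c]=\gamma$. Consider the triples
$$(\Phi,w,\xi)\in\Hom(W,\Lambda^2V)\times\P(W)\times\P(V^*)$$
such that the contraction $\iota_\xi\Phi(w)$ vanishes. They form a vector bundle over $\P(W)\times\P(V^*)$. On the nonempty open set where $\Phi(w)$ has rank $n-1$, the point $\xi$ is determined by $(\Phi,w)$. On the nonempty open set where $\iota_\xi\circ\Phi:W\to\ker\xi$ is onto, the point $w$ is determined by $(\Phi,\xi)$. As in Lemma \ref{inc}, a general $F$-point $\Phi$ gives $\P(W)\sim\P(V^*)$. We conclude by Lemma \ref{easy} iii).

ii) Let $T=\GL_1(L)/\Gm$. The connecting map identifies $H^1(F,T)$ with $\Br(L/F)$, and the $T$-torsor of class $\gamma$ is a dense open subset of $P_\gamma$. Let $\sigma$ generate $\mathrm{Gal}(L/F)$, and take $u>0$. The endomorphism $\theta=1+\sigma+\dots+\sigma^{u-1}$ of $\GL_1(L)$ is the $u$-th power on $\Gm$, so it acts on $H^1(F,T)$ as multiplication by $u$. It is an automorphism of $T$, with inverse $1+\sigma^u+\dots+\sigma^{u(u'-1)}$, where $u'>0$ and $uu'\equiv1\pmod n$. So the torsors of classes $\gamma$ and $u\gamma$ are isomorphic as varieties.
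\end{dem}

\begin{prop}\label{cases}
The elementary variety $X(\alpha,d)$ is birational to all its variants in each of the following cases.\\
\noindent i) The period of $\alpha$ is at most $4$.\\
\noindent ii) We have $d=1$, the period of $\alpha$ is odd, and $-1$ and $2$ generate the units modulo this period.\\
\noindent iii) We have $d=3$.\\
\noindent iv) We have $d\leq4$, and the division algebra of class $\alpha$ is cyclic.
\end{prop}

\begin{dem}
By Lemma \ref{easy} iii), $X(\alpha,d)\sim X(-\alpha,d)$. This proves i), and also ii) in view of Lemma \ref{classical} i).

In cases iii) and iv), every integer prime to $p$ is congruent to $\pm1$ modulo $d$. So it suffices to compare $X(\alpha,d)$ with $X(u\alpha,d)$ when $u\equiv1\pmod d$. Put $n=\ind\alpha$; we may assume $d<n$. Let $L$ be a separable maximal subfield of the division algebra, chosen cyclic in case iv), and let $T=\GL_1(L)/\Gm$. Over any extension of $K$, the twist of $\G(d,L)$ by the $T$-torsor of class $\gamma$ is $SB(d,A)$, where $A$ has degree $n$ and class $\gamma$.

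The action of $T$ on $\G(d,L)$ is generically free \cite[Lemme 2.6]{Flo}. So there is a dense $T$-stable open subset $U$ such that $U\to U/T$ is a torsor. Let $F=K(U/T)$, and let $\delta\in\Br(F)$ be the class of the generic fibre. The twist of this fibre by $-\delta$ is a trivial torsor, so the twist of $\G(d,L)_F$ by $-\delta$ has an $F$-point. Hence $\ind\delta$ divides $d$, and $u\delta=\delta$.

Now twist $U\to U/T$ by $\alpha$ and by $u\alpha$. We find that $X(\alpha,d)$ and $X(u\alpha,d)$ are birational to varieties over $U/T$ with generic fibres
$$P_{\delta+\alpha}\qquad\text{and}\qquad P_{\delta+u\alpha}=P_{u(\delta+\alpha)}.$$
These fibres are birational over $F$ by Lemma \ref{classical}. Indeed, in case iii) the integer $n$ is a power of $3$, and $2$ generates the units modulo $n$. In case iv) the class $\delta+\alpha$ is split by the cyclic extension $L\otimes_KF$ of $F$.
\end{dem}

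\begin{prop}\label{global}
Koll\'ar's conjecture holds over every global or local field $K$. More generally, over such a field, \emph{ii$'$)} holds for every $X$, provided that for each factor of $Y$ the greatest common divisor of the index and the reduced dimensions of the flags divides $12$.
\end{prop}

\begin{dem}
Central division algebras over $K$ are cyclic, by local class field theory and the Albert--Brauer--Hasse--Noether theorem. Every factor $X(\alpha,d)$ of the core of $Y$ has $d\leq4$. Apply Proposition \ref{cases} iv) and Corollary \ref{cancel}.
\end{dem}

\begin{prop}\label{period}
Over any $K$, statement \emph{ii$'$)} holds for every $X$ in each of the following cases.\\
\noindent i) The algebras defining $Y$ have period dividing $12$.\\
\noindent ii) The variety $Y$ is a product of Severi--Brauer varieties whose periods are not divisible by $8$ and have no prime factor greater than $13$.
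\end{prop}

\begin{dem}
Apply Corollary \ref{cancel} and Proposition \ref{cases} i) and ii). For $p=3,5,7,11,13$, the integers $-1$ and $2$ generate the units modulo $p^2$, hence modulo every power of $p$.
\end{dem}

The last application needs no case of Amitsur's conjecture. Let $X$ be a product of Severi--Brauer varieties of period dividing a prime $p$, and let $H\subset\Br(K)$ be the subgroup they generate. Karpenko and Merkurjev \cite[Theorem 2.1]{KM} proved that the canonical dimension of $X$ is
$$c=\min\sum_i(\ind\gamma_i-1),$$
the minimum being taken over all $\mathbb F_p$-bases $(\gamma_i)$ of $H$. The remaining dimensions split off as an affine space.

\begin{prop}
With this notation, there is a basis $(\gamma_i)$ of $H$ that attains the minimum and satisfies
$$X\sim\prod_iX(\gamma_i,1)\times\A^{\dim X-c}.$$
\end{prop}

\begin{dem}
Choose any basis $(\gamma_i)$ attaining the minimum, and let $Y=\prod_iX(\gamma_i,1)$. It is stably birational to $X$. The classes of the factors of $X$ contain a basis of $H$, so $\dim X\geq c=\dim Y$. Every variant of $Y$ comes from another basis attaining the minimum. The result follows from Theorem \ref{main}.
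\end{dem}

\end{document}
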